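\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hi}{\mathrm{hi}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\title{Exact Channel Simulation over Noisy Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender and a receiver with common randomness use $n$ copies of a noisy channel $W$ to reproduce exactly the transition law of $m$ copies of another channel $V$. The best ratio $m/n$ is known when $W$ is noiseless. We show that, for every $V$ with positive transition probabilities, this ratio equals $\log\kappa(W)/\log\kappa(V)$ whenever the noise in $W$ is below a positive threshold. Here $\kappa$ is the sum of the column maxima of the transition matrix. The required number of channel uses is found to within an additive constant. In particular, a binary symmetric channel with small crossover probability $p$ does the work of $1+\log_2(1-p)$ noiseless bits, which is more than its capacity. When $V$ is symmetric, we also find the threshold and give a necessary and sufficient condition at every blocklength.
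\end{abstract}

\section{Introduction}
In ``A Note on a Partial Ordering for Communication Channels'' \cite{Shannon58}, Shannon said that a channel $W$ \emph{includes} a channel $V$ if $V$ can be obtained by processing the input and output of $W$ with the help of common randomness. Anything done with $V$ can then be done with $W$, with identical statistics. For memoryless extensions, this ordering poses a coding problem: how many independent uses of a target $V$ are included in $n$ uses of a resource $W$?

If a vanishing error is tolerated, the reverse Shannon theorem \cite{BSST} shows that the rate is the ratio of the two capacities. Exact simulation behaves differently, because even exponentially rare events must keep their probabilities. If $V$ is a noiseless bit, the rate is the zero-error capacity of $W$ \cite{Shannon56}. If $W$ is a noiseless bit, Cubitt, Leung, Matthews, and Winter \cite{CLMW} showed that each use of $V$ asymptotically costs $\log_2\kappa(V)$ bits, where
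\begin{equation}
\label{kappa}
\kappa(V)\triangleq\sum_y\max_x V(y|x).
\end{equation}
These two results cannot be chained when all transition probabilities of $W$ are positive, since its zero-error capacity is then zero.

The case of two noisy channels was taken up by Haddadpour, Yassaee, Beigi, Gohari, and Aref \cite{HYBGA}. They gave necessary conditions in terms of a channel diameter and the R\'enyi capacities, of which $\log\kappa$ is the one of order infinity. For $m=n$, they showed that the conditions are tight for simulating a binary symmetric channel (BSC) from a binary erasure channel (BEC), and for pairs of binary channels. A symbol-by-symbol code is optimal in those cases. To our knowledge, the optimal rate has remained open even for two BSCs. The exact synthesis results of \cite{KLE,YuTan} concern variable-length codes over a noiseless link.

We determine the rate for every target with positive transition probabilities, provided that the noise of the resource is below a threshold. The threshold depends on the target but not on the blocklength. For symmetric targets, we solve the problem for every resource with the same input alphabet and all $m\geq n$. We do not find the rate for all pairs of channels, a problem that contains the Shannon capacity of graphs. The smallest example already shows why the answer is not governed by capacity.

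\subsection{Two channels from one}
Suppose that one use of $\mathrm{BSC}(0.02)$ is available and the sender holds two bits $(x_1,x_2)$. The common randomness tells her to send $x_1$, $x_2$, or $x_1\oplus x_2$, with probabilities $5/12$, $5/12$, and $1/6$. The receiver outputs a pair chosen uniformly from the two that agree with the received bit. Let $(N_1,N_2)$ be the error pattern. The parity that was sent has correlation $0.96$ with its reconstruction, and the other two have correlation zero. Hence
\begin{equation}
\E(-1)^{N_1}=\E(-1)^{N_2}=0.4,\qquad \E(-1)^{N_1+N_2}=0.16.
\end{equation}
The result is exactly two independent uses of $\mathrm{BSC}(0.3)$.\footnote{A decomposition with weights of this form is used for a quantum problem in \cite{YueChitambar}.}

Over a noiseless link, the same task costs $2\log_2 1.4\approx0.971$ bits per pair. The capacity of $\mathrm{BSC}(0.02)$ is only about $0.859$ bits. The noisy channel is worth more than its capacity because its errors become part of the noise that the target requires.

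\subsection{Organization}
Section~\ref{sec:prelim} defines the problem. Section~\ref{sec:sym} extends the example to all symmetric targets. Section~\ref{sec:main} states the result for general targets, and Sections~\ref{sec:ach} and~\ref{sec:conv} prove its two directions. Section~\ref{sec:noisy} shows that the hypotheses cannot be dropped.

\section{Preliminaries}
\label{sec:prelim}
All alphabets are finite, and logarithms are natural unless a base is shown. The resource $W$ has input alphabet $\Z_d$, with $d\geq2$. The target $V$ maps $\mathcal X$ to $\mathcal Y$, and $V^m$ is its memoryless extension. A channel is \emph{positive} if all of its entries are positive. Inequalities between matrices are entrywise. A distribution $Q$ is identified with the channel whose rows all equal $Q$, so $\kappa(V)$ is the least $M$ such that $V\leq MQ$ for some $Q$. Note that $\kappa(V)>1$ unless all rows of $V$ coincide.

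\begin{defn}
An $(n,m)$ code is a random pair of maps $(f,g)$, independent of the input and the channel noise. The encoder $f$ maps $\mathcal X^m$ to inputs of $W^n$, and the decoder $g$ maps outputs of $W^n$ to $\mathcal Y^m$. We write $W^n\succeq V^m$ if, for some code, the end-to-end channel averaged over $(f,g)$ equals $V^m$. The exact simulation rate is
\begin{equation}
R(W,V)\triangleq\sup\{m/n: W^n\succeq V^m\}.
\end{equation}
\end{defn}

We make three remarks about this definition.
\begin{enumerate}
\item Private randomness can be absorbed into $(f,g)$. There is no feedback, and the blocklength is fixed.
\item The relation $\succeq$ is transitive and is preserved by products.
\item The channels induced by $(n,m)$ codes form a compact convex set, since there are finitely many deterministic pairs $(f,g)$.
\end{enumerate}

We measure the noise of the resource by
\begin{equation}
\eps(W)\triangleq1-\kappa(W)/d,
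\end{equation}
which is the error probability of maximum-likelihood decoding of one uniform input. For $F\in[1/d,1]$, the \emph{symmetric channel} $S_F$ on $\Z_d$ adds a noise symbol that is zero with probability $F$ and is otherwise uniform on the nonzero symbols. Thus $\kappa(S_F)=dF$, and $S_{1/d}$ can be simulated without any channel.

\begin{lemma}
\label{lem:sym}
If $F=1-\eps(W)$, then $W\succeq S_F$ and $\kappa(S_F)=\kappa(W)$.
\end{lemma}
\begin{IEEEproof}
Apply a uniformly random permutation of $\Z_d$ to the input, decode by maximum likelihood, and invert the permutation. This averages the diagonal entries of the decoded channel, and separately its off-diagonal entries.
\end{IEEEproof}

We will use the following standard bounds for $X\sim\mathrm{Bin}(m,\theta)$, in which $D$ is the binary divergence, $t\geq\theta$, and $\eta>0$ \cite{CK,Hoeffding}:
\begin{equation}
\label{binom}
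\Prob[X\geq tm]\leq e^{-mD(t\|\theta)},\quad
\Prob[X=k]\geq\frac{e^{-mD(k/m\|\theta)}}{m+1},\quad
\Prob[X\leq(\theta-\eta)m]\leq e^{-2\eta^2m}.
\end{equation}

\section{Two channels from one, generalized}
\label{sec:sym}
Symmetric targets admit a complete answer at finite blocklength.

\begin{thm}
\label{thm:sym}
Let $W$ be any channel with $d$ inputs, let $G\in[1/d,1]$, and let $m\geq n$. Then
\begin{equation}
W^n\succeq S_G^m\quad\Longleftrightarrow\quad (dG)^m\leq\kappa(W)^n.
\end{equation}
Consequently, $R(W,S_G)=\log\kappa(W)/\log(dG)$ whenever $1<dG\leq\kappa(W)$.
\end{thm}

The proof moves noise between two channels while preserving the probability that both are correct.

\begin{lemma}
\label{lem:transfer}
Let $1/d\leq F_2\leq F_1\leq1$ and $G_1,G_2\in[F_2,F_1]$, with $G_1G_2=F_1F_2$. Then $S_{F_1}\otimes S_{F_2}\succeq S_{G_1}\otimes S_{G_2}$.
\end{lemma}
\begin{IEEEproof}
Assume $F_1>F_2$, and put $\pi=F_1F_2$. Consider the channels on $\Z_d^2$ whose transition probabilities depend only on which symbols are changed, and which deliver both symbols correctly with probability $\pi$. Such a channel is determined by the point $(a_1,a_2)$, where $a_i$ is the probability that symbol $i$ is correct. Mixing channels mixes these points.

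Three points can be simulated. Using the resource directly gives $(F_1,F_2)$, and exchanging the two symbols at both ends gives $(F_2,F_1)$. Applying a uniformly random permutation of $\Z_d^2$ at the encoder and its inverse at the decoder gives $(t,t)$, where
\begin{equation}
t=\pi+(1-\pi)\frac{d-1}{d^2-1}=\frac{d\pi+1}{d+1}.
\end{equation}

The target point $(G_1,G_2)$ satisfies
\begin{equation}
G_1+G_2\leq F_1+F_2,\qquad
\frac{G_1}{F_1}+\frac{G_2}{F_2}\geq2,\qquad
\frac{G_1}{F_2}+\frac{G_2}{F_1}\geq2.
\end{equation}
The first inequality holds because $a+\pi/a$ is convex in $a$, and the other two follow from the arithmetic--geometric mean inequality. Together they describe the triangle with vertices $(F_1,F_2)$, $(F_2,F_1)$, and $(h,h)$, where $h=2\pi/(F_1+F_2)$.

It remains to simulate $(h,h)$. Since $h\leq(F_1+F_2)/2$, it suffices to show that $t\leq h$. This rearranges to
\begin{equation}
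\sum_{i=1}^2\Big(dF_i+\frac1{F_i}\Big)\leq2(d+1),
\end{equation}
which holds because $(dF_i-1)(F_i-1)\leq0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:sym}]
\emph{Converse.} This is \eqref{converse} in Section~\ref{sec:conv}.

\emph{Achievability.} Let $F=\kappa(W)/d$ and define $G^*\in[1/d,F]$ by $(dG^*)^m=(dF)^n$. By Lemma~\ref{lem:sym}, we may start from $n$ copies of $S_F$ and $m-n$ copies of $S_{1/d}$. The geometric mean of these $m$ parameters is $G^*$.

We now use the transfer argument of majorization theory \cite{HLP}. If the parameters are not all equal to $G^*$, choose two of them with $F_1>G^*>F_2$. Lemma~\ref{lem:transfer} replaces them by $G^*$ and $F_1F_2/G^*$. This preserves the geometric mean and increases the number of parameters equal to $G^*$, so at most $m-1$ steps produce $S_{G^*}^m$. Finally, $G\leq G^*$, so $S_G$ is a mixture of $S_{G^*}$ and $S_{1/d}$.
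\end{IEEEproof}

\subsection*{Discussion}
The code consists of a linear number of random permutations, each acting on one or two symbols. It relies on the fact that the errors of the resource already have the form required by the target. For a general target, we must also correct the difference between the noise that we have and the noise that we want.

\section{Main Result}
\label{sec:main}
That correction can be made without any loss of rate.

\begin{thm}
\label{thm:main}
Fix $d\geq2$ and a positive channel $V$ with $\kappa(V)>1$. There exist $\eps_0>0$ and $C<\infty$ such that, for every channel $W$ with $d$ inputs and $\eps(W)\leq\eps_0$, and for all $n$ and $m$,
\begin{equation}
\kappa(W)^n\geq C\kappa(V)^m
\quad\Longrightarrow\quad W^n\succeq V^m
\quad\Longrightarrow\quad \kappa(W)^n\geq\kappa(V)^m.
\end{equation}
In particular,
\begin{equation}
\label{rate}
R(W,V)=\frac{\log\kappa(W)}{\log\kappa(V)}.
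\end{equation}
\end{thm}

Thus the least $n$ that simulates $V^m$ is $m\log\kappa(V)/\log\kappa(W)+O(1)$. The resource is fixed as $m$ grows, so a constant fraction of its symbols are corrupted.

\subsection{Binary resources}
We have $\kappa(\mathrm{BSC}(p))=\kappa(\mathrm{BEC}(2p))=2-2p$ for $p\leq1/2$, which gives the following.

\begin{cor}
For every positive $V$ with $\kappa(V)>1$, there is $p_0>0$ such that, for all $p\leq p_0$,
\begin{equation}
R(\mathrm{BSC}(p),V)=R(\mathrm{BEC}(2p),V)=\frac{1+\log_2(1-p)}{\log_2\kappa(V)}.
\end{equation}
\end{cor}

The loss caused by the noise is of order $p$, whereas the capacity of the BSC loses order $p\log(1/p)$. Also, the receiver gains no rate from knowing where the erasures occurred.

\subsection{Binary example}
When the target is also a BSC, Theorem~\ref{thm:sym} removes the constant $C$.

\begin{cor}
Let $0\leq p\leq q\leq1/2$. Then $n$ uses of $\mathrm{BSC}(p)$, or of $\mathrm{BEC}(2p)$, exactly simulate $m$ uses of $\mathrm{BSC}(q)$ if and only if $(2-2q)^m\leq(2-2p)^n$.
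\end{cor}

For $m\leq n$, both conditions hold trivially. The example in the introduction is the equality $1.4^2=1.96$.

\section{Achievability proof}
\label{sec:ach}
The code has two modes. In the first, which is used rarely, an index is sent without protection. This mode supplies almost all of the largest entries of $V^m$. What remains can be simulated with exponentially fewer than $d^n$ messages, and the second mode sends these with an error-correcting code.

The first mode uses an unnormalized form of the likelihood encoder \cite{Cuff}, which was paired with a superposition codebook in \cite{SchielerCuff}. The second uses rejection sampling, as in \cite{HJMR}. Splitting a target into a main part and a remainder is also a standard step in exact synthesis \cite{KLE,YuTan}.

\subsection{Two supporting lemmas}
The first lemma turns approximation of a whole neighborhood into exact simulation of its center.

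\begin{lemma}
\label{lem:absorb}
Let $\mathcal K$ be a compact convex set of channels, let $V_0$ be a channel, and let $\rho>0$. Let $\mathcal D$ be the set of matrices with zero row sums and entries in $[-\rho,\rho]$. Suppose that for every $\Delta\in\mathcal D$, some $K\in\mathcal K$ satisfies $K-(V_0+\Delta)\in\mathcal D$. Then $V_0\in\mathcal K$.
\end{lemma}
\begin{IEEEproof}
Otherwise, some linear functional $\phi$ satisfies $\phi(K)<\phi(V_0)$ for all $K\in\mathcal K$. Let $\Delta$ maximize $\phi$ on $\mathcal D$, and choose $K=V_0+\Delta+\Delta'$ in $\mathcal K$ with $\Delta'\in\mathcal D$. Since $-\Delta'\in\mathcal D$, we have $\phi(\Delta+\Delta')\geq0$, a contradiction.
\end{IEEEproof}

The second lets the decoder recognize the mode without spending channel uses on a flag. It is a simple instance of unequal error protection \cite{BNZ} and is proved in the appendix.

\begin{lemma}
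\label{lem:modes}
For every $\xi>0$, there is $\delta>0$ with the following property. For all large $n$, there are disjoint sets $\mathcal H,\mathcal C\subseteq\Z_d^n$ with
\begin{equation}
|\mathcal H|\geq d^n/2,\qquad|\mathcal C|\geq d^ne^{-\xi n},
\end{equation}
such that each word of $\mathcal C$ has Hamming distance greater than $2\delta n$ from every other word of $\mathcal C\cup\mathcal H$.
\end{lemma}

\subsection{Decomposition of the target and choice of constants}
Write $\kappa=\kappa(V)$, $Q(y)=\max_xV(y|x)/\kappa$, and $v=\min_{x,y}V(y|x)>0$. Choose $\theta\in(0,1)$ with $V\geq(1-\theta)Q$. Then
\begin{equation}
V=\theta\widehat V+(1-\theta)Q,\qquad\widehat V\leq\lambda Q,
\end{equation}
where $\widehat V$ is a channel and $\lambda>1$ is defined by $\kappa=\theta\lambda+1-\theta$.

For $J\subseteq\{1,\ldots,m\}$, let $V_J$ be the channel that applies $\widehat V$ on $J$ and $Q$ elsewhere. With $w(J)=\theta^{|J|}(1-\theta)^{m-|J|}$, we have
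\begin{equation}
\label{expand}
V^m=\sum_Jw(J)V_J,\qquad V_J\leq\lambda^{|J|}Q^m.
\end{equation}
Define
\begin{equation}
\widetilde w(J)=\frac{w(J)\lambda^{|J|}}{\kappa^m},\qquad
\theta_1=\frac{\log\kappa}{\log\lambda},\qquad
\theta_2=\frac{\theta\lambda}{\kappa}.
\end{equation}
Under $\widetilde w$, each position belongs to $J$ independently with probability $\theta_2$. Strict convexity gives $\lambda^\theta<\kappa$ and $\lambda^{-\theta_2}<\theta_2/\lambda+1-\theta_2=1/\kappa$. Therefore
\begin{equation}
\theta<\theta_1<\theta_2<1.
\end{equation}
Put $\eta=(\theta_2-\theta_1)/3$, call $J$ \emph{large} if $|J|\geq(\theta_1+2\eta)m$, and let
\begin{equation}
V_\hi=\sum_{J\text{ large}}w(J)V_J.
\end{equation}

Let $\Lambda=\log_d\lambda$. Fix an integer $\ell$ so large that $r=\lfloor\Lambda\ell\rfloor\geq1$ and
\begin{equation}
\label{ell}
\frac{\ell\log_d\kappa}{r}<\theta_1+\eta,\qquad2^{1/\ell}\leq\lambda^{\eta/2}.
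\end{equation}
This is possible because $\ell\log_d\kappa/r\to\theta_1$. Put $D_i=D(\theta_1+i\eta\,\|\,\theta)$ for $i=1,2$, so that $D_1<D_2$, and set
\begin{equation}
\gamma=\min\Big\{2\eta^2,\ \frac{\eta\log\lambda}{2},\ \frac{D_2-D_1}{3}\Big\},\qquad\zeta=e^{-\gamma m}.
\end{equation}
Take $\delta$ from Lemma~\ref{lem:modes} with $\xi=\gamma/(2\Lambda)$. Finally, choose $\eps_0\in(0,1-1/d)$ so small that
\begin{align}
\frac{\ell\log\kappa}{r\log(d(1-\eps_0))}&<\theta_1+\eta,\label{e1}\\
(1-\eps_0)^{-\Lambda}&\leq e^\gamma,\label{e2}\\
2^\Lambda\eps_0^{(\theta_1-\theta)/\ell}&\leq e^{-3\gamma}\theta(1-\theta),\label{e3}\\
(2\eps_0^\delta)^{\log_d\kappa}&\leq e^{-2\gamma}v.\label{e4}
\end{align}
The constants depend only on $V$ and $d$. So will every lower bound on $m$ implicit in the words ``for large $m$.''

By Lemma~\ref{lem:sym}, we may assume that $W=S_{1-\eps}$ with $\eps\leq\eps_0$. Write $\mu=\kappa(W)=d(1-\eps)$. Let $s$ be the least integer with $\mu^{rs}\geq4\kappa^m$, and put $n=rs$. For large $m$,
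\begin{equation}
\label{sizes}
\theta_1m\leq s\ell\leq(\theta_1+\eta)m,\qquad m\log_d\kappa\leq n\leq\Lambda m.
\end{equation}
The lower bounds follow from $\lambda^{s\ell}\geq d^n\geq\mu^n\geq\kappa^m$. The upper bounds follow from \eqref{e1} and $n\leq\Lambda s\ell$.

\subsection{Design of the first mode}
We construct a \emph{partial code}, in which the encoder may abort. Its kernel is the probability, given $x\in\mathcal X^m$, that the encoder does not abort and the decoder outputs $y\in\mathcal Y^m$. View a word $u\in\Z_d^n$ as $(u_1,\ldots,u_s)$, with groups $u_i\in\Z_d^r$.

\noindent\emph{Random codebook:} Draw $J$ from $\widetilde w$, and abort if it is not large. Otherwise, choose uniformly a sequence $I_1,\ldots,I_s$ of disjoint $\ell$-element subsets of $J$. Let $I_0$ consist of all remaining positions of $\{1,\ldots,m\}$. By \eqref{sizes},
\begin{equation}
\label{global}
|I_0\cap J|\geq\eta m.
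\end{equation}
For each $i\geq1$ and each $u_i\in\Z_d^r$, draw a \emph{local} word $Y_i(u_i)\in\mathcal Y^{I_i}$. For each $u\in\Z_d^n$, draw a \emph{global} word $Y_0(u)\in\mathcal Y^{I_0}$. All symbols are drawn independently from $Q$. The codeword $Y(u)\in\mathcal Y^m$ equals $Y_i(u_i)$ on $I_i$ and $Y_0(u)$ on $I_0$.

\noindent\emph{Likelihood encoder:} Given $x$, compute
\begin{equation}
a(u)=\prod_{t\in J}\frac{\widehat V(Y(u)_t|x_t)}{\lambda Q(Y(u)_t)}\in[0,1],\qquad Z=\sum_ua(u).
\end{equation}
If $Z>2$, abort. Otherwise, send each $u$ with probability $\tau a(u)/2$ and abort with the remaining probability, where $\tau=4(1-\zeta)\kappa^m/\mu^n\leq1$.

\noindent\emph{Decoder:} On receiving $u'$, output $Y(u')$.

Denote the kernel of this partial code by $2A$. Then the row sums of $A$ are at most $1/2$, and
\begin{equation}
\label{A}
A(y|x)=\frac{1-\zeta}{\mu^n}\sum_{J\text{ large}}w(J)\lambda^{|J|}\sum_{u,u'}W^n(u'|u)\,
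\E\big[a(u)\one\{Z\leq2\}\one\{Y(u')=y\}\,\big|\,J\big].
\end{equation}

\subsection{Analysis of the first mode}
The first mode leaves a remainder that is positive and has no large entries.

\begin{lemma}
\label{lem:remainder}
For large $m$, the matrix $B=V^m-A$ satisfies
\begin{equation}
\tfrac{\zeta}{2}V^m\leq B\leq3\zeta\kappa^mQ^m.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Fix $J$ and the sets $I_i$. Put $J(u,u)=J$, and for $u'\neq u$ let $J(u,u')$ be the union of the sets $I_i$, $i\geq1$, with $u_i'=u_i$. Averaging over the codewords gives
\begin{equation}
\label{identity}
\E\big[a(u)\one\{Y(u')=y\}\big]=\lambda^{-|J|}V_{J(u,u')}(y|x).
\end{equation}
Indeed, the expectation factors over positions. At $t\in J(u,u')$, the two codewords share one random symbol, and the factor is $\widehat V(y_t|x_t)/\lambda$. At the other positions of $J$, their symbols are independent, and the factor is $Q(y_t)/\lambda$. Outside $J$, the factor is $Q(y_t)$.

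\emph{Terms with $u'=u$.} Condition on $Y(u)$, and let $u''\neq u$. The global word contributes $\lambda^{-|I_0\cap J|}$ to the conditional mean of $a(u'')$. The $i$th local word contributes at most $1$ if $u_i''=u_i$, and $\lambda^{-\ell}$ otherwise. Hence
\begin{align}
\Prob[Z>2\mid Y(u)]
&\stackrel{(a)}{\leq}\E[Z-a(u)\mid Y(u)]\notag\\
&\stackrel{(b)}{\leq}(1+d^r\lambda^{-\ell})^s\lambda^{-\eta m}\notag\\
&\stackrel{(c)}{\leq}2^{m/\ell}\lambda^{-\eta m}\leq\zeta.\label{collision}
\end{align}
Step (a) is Markov's inequality together with $a(u)\leq1$. Step (b) uses \eqref{global}. Step (c) uses $d^r\leq\lambda^\ell$ and $s\ell\leq m$, and the last inequality uses \eqref{ell}. Since $\sum_uW^n(u|u)=\mu^n$, equations \eqref{identity} and \eqref{collision} show that the part $A_=$ of \eqref{A} with $u'=u$ satisfies
\begin{equation}
\label{diag}
(1-\zeta)^2V_\hi\leq A_=\leq(1-\zeta)V_\hi.
\end{equation}

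\emph{Terms with $u'\neq u$.} Call their sum $A_{\neq}$. Let $\overline V_k$ be the average of $V_J$ over all sets of size $k$. Then $V^m=\sum_k\beta_k\overline V_k$, where $\beta_k=\Prob[\mathrm{Bin}(m,\theta)=k]$.

Let $N$ be the number of groups $u_i$ corrupted by the channel. The noise is additive and independent of the codebook, and $w$ is invariant under permutations of the positions. Thus, given $N=j\geq1$, the set $J(u,u')$ is uniform among the sets of size $(s-j)\ell$. Dropping $\one\{Z\leq2\}$ from \eqref{A} and applying \eqref{identity}, we obtain
\begin{align}
A_{\neq}&\leq\frac{d^n}{\mu^n}\Big(\sum_{J\text{ large}}w(J)\Big)\sum_{j=1}^s\Prob[N=j]\,\overline V_{(s-j)\ell}\notag\\
&\leq\sum_{j=1}^s\nu_j\overline V_{(s-j)\ell},\qquad
\nu_j\triangleq e^{\gamma m}e^{-mD_2}\Prob[N=j].
\end{align}
The second inequality uses \eqref{binom}, \eqref{e2}, and $n\leq\Lambda m$.

We compare $\nu_j$ with $\beta_k$ for $k=(s-j)\ell$. If $k\geq\theta m$, then $\theta\leq k/m\leq\theta_1+\eta$ by \eqref{sizes}. Thus $\beta_k\geq e^{-mD_1}/(m+1)$, and
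\begin{equation}
\nu_j\leq(m+1)\zeta^2\beta_k.
\end{equation}
If $k<\theta m$, then $j>(\theta_1-\theta)m/\ell$ by \eqref{sizes}. The event $N=j$ requires at least $j$ symbol errors, so its probability is at most $2^n\eps_0^{\,j}$. By \eqref{e3},
\begin{equation}
\nu_j\leq\zeta^2\big(\theta(1-\theta)\big)^m\leq\zeta^2\beta_k.
\end{equation}
In both cases $\nu_j\leq\zeta\beta_k/2$ for large $m$. Therefore
\begin{equation}
\label{offdiag}
0\leq A_{\neq}\leq\tfrac{\zeta}{2}V^m.
\end{equation}

\emph{The remainder.} Since $V_\hi\leq V^m$, the bounds \eqref{diag} and \eqref{offdiag} give $A\leq(1-\zeta/2)V^m$, which is the lower bound on $B$. For the upper bound, \eqref{expand} and \eqref{binom} give
\begin{equation}
V^m-V_\hi\leq\kappa^mQ^m\sum_{|J|<(\theta_2-\eta)m}\widetilde w(J)\leq\zeta\kappa^mQ^m.
\end{equation}
Hence, by \eqref{diag}, $B\leq(V^m-V_\hi)+2\zeta V_\hi\leq3\zeta\kappa^mQ^m$.
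\end{IEEEproof}

\subsection{The second mode and exactness}
We apply Lemma~\ref{lem:absorb} with $V_0=V^m$ and $\rho=\zeta v^m/2$. Fix $\Delta\in\mathcal D$. By Lemma~\ref{lem:remainder}, every entry of $B$ is at least $\rho$, so $0\leq B+\Delta\leq2B$. Let $b(x)\geq1/2$ be the sum of row $x$ of $B$. Then
\begin{equation}
T(y|x)\triangleq\frac{B(y|x)+\Delta(y|x)}{b(x)}
\end{equation}
is a channel. Since $4\kappa^m\leq d^n$, it satisfies
\begin{equation}
T\leq12\zeta\kappa^mQ^m\leq MQ^m,\qquad M\triangleq3\zeta d^n.
\end{equation}
Take $\mathcal H$ and $\mathcal C$ from Lemma~\ref{lem:modes}. As $\xi n\leq\gamma m/2$, we have $|\mathcal C|/M\geq e^{\gamma m/2}/3$.

The complete code uses further common randomness, independent of the first codebook. It consists of a uniform dither $\Omega\in\Z_d^n$ and independent words $Y'(c)\sim Q^m$ for $c\in\mathcal C$.

\noindent\emph{Encoder:} Run the partial encoder. If it produces $u$ and $u+\Omega\in\mathcal H$, then with probability $d^n/(2|\mathcal H|)$ enter the first mode and send $u+\Omega$. In every other case, enter the second mode. There, scan the words $c\in\mathcal C$ in a fixed order, accepting $c$ with probability
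\begin{equation}
\frac{T(Y'(c)|x)}{MQ^m(Y'(c))}.
\end{equation}
Send the first accepted word, or an arbitrary word if none is accepted.

\noindent\emph{Decoder:} If the received word is within distance $\delta n$ of some $c\in\mathcal C$, output $Y'(c)$. Otherwise, subtract $\Omega$ and apply the decoder of the partial code.

Compare this with an ideal system in which the decoder is told the mode and, in the second mode, the accepted word. If no word is accepted, the ideal system outputs a fresh sample from $T(\cdot|x)$.

The sum $u+\Omega$ is uniform and independent of the partial code and the noise. The test for the first mode therefore multiplies the kernel $2A$ by exactly $1/2$, and the second mode is entered with probability $b(x)$. In that mode, each candidate is accepted with probability $1/M$, and an accepted candidate has law $T(\cdot|x)$. The ideal system thus has transition law
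\begin{equation}
A(y|x)+b(x)T(y|x)=V^m(y|x)+\Delta(y|x).
\end{equation}

By Lemma~\ref{lem:modes}, the real and ideal systems agree unless the channel makes more than $\delta n$ errors or the scan accepts no word. For every input and large $m$, this has probability at most
\begin{equation}
2^n\eps_0^{\delta n}+e^{-|\mathcal C|/M}\leq\zeta^2v^m+\exp\big(-e^{\gamma m/2}/3\big)\leq\rho,
\end{equation}
where we used \eqref{e4} and \eqref{sizes}. The real channel therefore differs from $V^m+\Delta$ by an element of $\mathcal D$. Since $\Delta$ was arbitrary, Lemma~\ref{lem:absorb} gives $W^n\succeq V^m$ for all $m$ at least some $m_0=m_0(V,d)$.

By the minimality of $s$, this blocklength satisfies $\mu^n<4d^r\kappa^m$. Surplus uses of either channel can be discarded, so a smaller $m$ may be replaced by $m_0$. This proves the first implication of Theorem~\ref{thm:main}, with $C=4d^r\kappa^{m_0}$.

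\subsection{Discussion: The two layers of the codebook}
With only a global layer, one channel error would make the output independent of the input. The target may assign too little probability to such outputs for \eqref{offdiag} to hold. The local layer keeps the output correlated with the input after a typical error pattern.

With only a local layer, many codewords could match the same input, and the factor $2^s$ in \eqref{collision} would cost rate. The global layer suppresses these competing matches. It is lost whenever the channel makes an error, but the gap between $\theta$ and $\theta_2$ leaves room for that loss.

\section{Converse Proof}
\label{sec:conv}
The converse is the order-infinity case of the R\'enyi capacity bound of \cite{HYBGA}; see also \cite{CLMW}. We include the short argument.

Choose $Q_W$ with $W\leq\kappa(W)Q_W$. Given an $(n,m)$ code, let $Q'$ be the law of the decoder's output when its input is drawn from $Q_W^n$, independently of the code. Every row of $W^n$ is at most $\kappa(W)^nQ_W^n$, so every row of the induced channel is at most $\kappa(W)^nQ'$. The quantity \eqref{kappa} is multiplicative under products. Hence
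\begin{equation}
\label{converse}
W^n\succeq V^m\quad\Longrightarrow\quad\kappa(V)^m\leq\kappa(W)^n.
\end{equation}
This completes the proofs of Theorems~\ref{thm:sym} and~\ref{thm:main}.

\section{Noisier resources}
\label{sec:noisy}
Let $L(V)$ be the least $L\in[1,\infty]$ such that $V(y|x)\leq LV(y|x')$ for all $x,x',y$, with $L(V)=\infty$ if no finite value works. Its logarithm is the channel diameter of order infinity \cite{HYBGA}. The defining inequalities are preserved by encoding, decoding, and mixing, and $L$ is multiplicative. Thus
\begin{equation}
\label{diameter}
W^n\succeq V^m\quad\Longrightarrow\quad L(V)^m\leq L(W)^n.
\end{equation}
In particular, a positive resource can simulate only targets that are positive once unused outputs are deleted. Theorem~\ref{thm:main} therefore covers every nontrivial target that such a resource can simulate at all. The same bound locates the noise threshold for symmetric targets.

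\begin{proposition}
Let $F,G\in(1/d,1)$. Formula \eqref{rate} holds for $W=S_F$ and $V=S_G$ if and only if $G\leq F$.
\end{proposition}
\begin{IEEEproof}
If $G\leq F$, apply Theorem~\ref{thm:sym}. For the other direction, write $dF=1+(d-1)t$ with $t\in(0,1)$. Then $L(S_F)=dF/(1-t)$, and
\begin{equation}
\frac{\log L(S_F)}{\log\kappa(S_F)}=1+\frac{-\log(1-t)}{\log(1+(d-1)t)}.
\end{equation}
In the last fraction, the numerator is strictly convex, the denominator is concave, and both vanish at zero. The ratio is therefore strictly increasing in $F$. If $G>F$, then \eqref{diameter} gives
\begin{equation}
R(S_F,S_G)\leq\frac{\log L(S_F)}{\log L(S_G)}<\frac{\log\kappa(S_F)}{\log\kappa(S_G)}.
\end{equation}
\end{IEEEproof}

For $V=S_G$, the largest admissible $\eps_0$ in Theorem~\ref{thm:main} is thus exactly $1-G$. No single threshold works for all targets.

\section{Conclusion}
We have determined the rate of exact simulation for every positive target over every resource of sufficiently low noise. The rate is a ratio of R\'enyi capacities of order infinity, and it is attained with a bounded number of extra channel uses. The code sends rare events without protection and treats the resulting errors as part of the target's noise.

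For symmetric targets, the same quantity gives an exact condition at every blocklength with $m\geq n$, and the noise threshold is known. Two questions remain open: the value of the threshold for a general target, and the rate beyond it. The second includes simulating a BSC from a noisier one.

\appendix[Proof of Lemma~\ref{lem:modes}]
Take $\delta\in(0,1/8)$, and let $\mathcal H$ be the set of words with at most $(1/d+\delta)n$ zeros. By the law of large numbers, $|\mathcal H|\geq d^n/2$ for large $n$.

Let $\mathcal G$ be the set of words with exactly $\lceil(1/d+4\delta)n\rceil$ zeros. Each of them is at distance at least $3\delta n$ from $\mathcal H$. By \eqref{binom},
\begin{equation}
|\mathcal G|\geq d^n\exp\big(-nD(1/d+4\delta\,\|\,1/d)-o(n)\big).
\end{equation}
Let $\mathcal C$ be a maximal subset of $\mathcal G$ with pairwise distances greater than $2\delta n$. The balls of radius $2\delta n$ around its words cover $\mathcal G$. Each ball has at most $\exp(nH_{\mathrm b}(2\delta))\,d^{2\delta n}$ elements, where $H_{\mathrm b}$ is the binary entropy. Therefore
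\begin{equation}
|\mathcal C|\geq d^n\exp\Big(-n\big[D(1/d+4\delta\,\|\,1/d)+H_{\mathrm b}(2\delta)+2\delta\log d\big]-o(n)\Big).
\end{equation}
The bracket tends to zero with $\delta$. Choosing $\delta$ so that it is less than $\xi$ proves the lemma.

\end{document}
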